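\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\scr}{\mathrm{scr}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\LP}{\mathrm{LP}}
\renewcommand{\phi}{\varphi}

\title{Packing and Hitting Subgraphs with a Constant Privacy Budget:\\ Algorithms and Nearly Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

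\begin{document}
\maketitle

\begin{abstract}
In the implicit representation model of $\eps$-differentially private optimization, a private encoder publishes a string, from which a polynomial-time decoder that holds the input recovers a solution. Kamath, Kumar, and Manurangsi (2026) introduced fixed-parameter tractable (FPT) encoders. They asked what can be achieved with an arbitrary representation, and in particular whether a large constant $\eps$ allows exact solutions.

For every fixed $H$, we give schemes with FPT encoders that approximate $H$-Packing within $1-O(e^{-\Omega(\eps)})$ and $H$-Transversal within $1+O(1/\eps)$, even under node privacy. The representations studied previously for these problems provably require $\eps$ to grow with the instance.

We then show that, for triangles, no representation does much better, even under edge privacy. Assuming that 3SAT needs time $2^{N^{1-o(1)}}$ with advice, the ratios $1-e^{-\eps^{1+\gamma}}$ and $1+\eps^{-1-\gamma}$ are unattainable for every $\gamma>0$ by decoders that run in time $2^{O(\eps)}n^{O(1)}$. Under the same assumption, we rule out exact schemes for these two problems, Vertex Cover, and Independent Set for all $\eps\le(\log n)^{1-\gamma}$, even with approximate privacy.
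\end{abstract}

\section{Introduction}

Many optimization problems are posed on graphs whose edges record confidential relationships. Differential privacy limits what a published answer can disclose about any one of these relationships, or about any one participant.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A randomized algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\mathcal M(G)\in O]\le e^{\eps}\Pr[\mathcal M(G')\in O]+\delta$ for every event $O$ and all neighboring inputs $G,G'$. We write \emph{$\eps$-DP} when $\delta=0$.
\end{definition}

A packing of triangles cannot be published privately, since each triangle exposes three edges. Gupta et al.~\cite{GLMRT10} dealt with hard constraints of this kind by publishing an \emph{implicit representation}, which determines a solution only in combination with the input. Related models have been used for matchings and allocations~\cite{HHRRW16,DLLZ25}.

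Kamath, Kumar, and Manurangsi~\cite{KKM26} recently gave the model a general form. The representation is any string, the decoder is any polynomial-time algorithm, and the encoder may take time $f(k)n^{O(1)}$, where $k$ is the solution size. They obtained ratios $1\pm\tilde O(1/\eps)$ for Vertex Cover, for $d$-Hitting Set, and for induced subgraph problems on sparse graphs.

Two basic problems were left without a comparable result. For $H$-Packing, their ratio is $1-\tilde O((\log k)/\eps)$, and they proved that their coloring representation needs $\eps=\Omega(\log k)$ to exceed the ratio $2/3$. For Triangle-Transversal, they proved that the natural permutation representation has ratio $\Omega(ne^{-\eps})$. Their lower bound for arbitrary representations covers only sufficiently small $\eps$. They asked whether other representations give better tradeoffs, and singled out as fundamental the question of whether exact schemes exist when $\eps$ is a large constant.

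\subsection{Our Contributions}

We answer both questions.
\begin{itemize}[nosep]
\item \textbf{Upper Bounds:} One new representation gives ratios that tend to $1$ as $\eps$ grows, with no dependence on $k$ or $n$, for both $H$-Packing and $H$-Transversal.
\item \textbf{Lower Bounds:} Under a hardness assumption on 3SAT, both rates of convergence are nearly optimal among all representations, and no constant $\eps$ allows exact solutions.
\end{itemize}
Table~\ref{tab:results} gives the bounds for triangles. The loss due to privacy decays exponentially in $\eps$ for packing, but only inversely with $\eps$ for transversals.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & \cite{KKM26} & Achieved here & Ruled out here\\
 & (edge-DP) & (node-DP) & (edge-DP)\\ \hline
Triangle Packing & $1-\tilde O((\log k)/\eps)$ & $1-O(e^{-c\eps})$ & $1-e^{-\eps^{1+\gamma}}$\\
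Triangle-Transversal & no scheme & $1+O(1/\eps)$ & $1+\eps^{-1-\gamma}$
\end{tabular}
\caption{Approximation ratios. Here $c>0$ is a constant and $\gamma>0$ is arbitrary. See Theorems~\ref{thm:pack} and~\ref{thm:hit} and Corollary~\ref{cor:tight}.}
\label{tab:results}
\end{table}

\subsubsection{Implicit Representation Model}

\begin{definition}[Implicit Representation Scheme \cite{KKM26}]
A \emph{scheme} is a pair of algorithms $(\cE,\cD)$. The encoder $\cE$ is differentially private and maps the input $G$ to a string $C$. The decoder $\cD$ runs in time polynomial in the size of $G$ and maps $(G,C)$ to a feasible solution for $G$.
\end{definition}

Only $C$ is required to be private. Decoders may be randomized, since the encoder can append their coins to $C$.

\paragraph{Adjacency Notion.} The vertex set is public. For \emph{edge-DP}, two inputs are neighbors if they differ in one (hyper)edge. For \emph{node-DP}, they are neighbors if there is a vertex contained in all the (hyper)edges on which they differ. Node-DP implies edge-DP. Our algorithms satisfy node-DP, and our lower bounds apply to edge-DP.

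\subsubsection{Upper Bounds}

\paragraph{The Filter Representation.} We describe a solution by $O(k)$ features from a public universe. The encoder publishes a sparse random set $T$ of features, biased by the exponential mechanism~\cite{MT07} towards containing all the features of some good solution. Condition on the best solution contained in $T$. The bias is then constant, and the conditioning can only make other features less likely. So $T$ acts as a membership oracle for one good solution, with few false positives even under adaptive queries. The decoder only needs to reconstruct a good solution from $O(k)$ such queries.

The oracle resembles a Bloom filter~\cite{Blo70}. Existing private Bloom filters and set representations~\cite{AGK12,PPSY25} protect a change of one element in the stored set. That does not suffice here, because one input edge can change the whole optimal solution.

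\paragraph{$H$-Packing.} The features of a packing are the vertex pairs that lie in a common copy of $H$. A vertex lies in far more false pairs than true ones, so the decoder must choose its queries carefully. It solves a fractional packing program in which each unconfirmed pair may carry only a small weight. If the optimum is large, the R\"odl nibble~\cite{Rod85,Kah96} rounds it with little loss. If it is small, the dual solution shows which pairs to query. (Linear programming duality has also been used to analyze queries in stochastic packing~\cite{MY17}.) To make the loss exponentially small in $\eps$, the encoder favors packings that become lexicographically first after a few vertex deletions, and we count these using the skew Bollob\'as inequality.

\paragraph{$H$-Transversal.} Here the features are vertices, and the decoder follows the usual branching algorithm, asking $T$ which branch to take.

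\subsubsection{Lower Bounds}

We start from an idea of~\cite{KKM26}: by group privacy, a short list of representations serves all graphs close to a fixed graph, and this list can be used as non-uniform advice. They take the fixed graph to be empty, so each edge of the instance multiplies the length of the list by $e^{\eps}$. We instead build one large graph in which a few additional edges select an arbitrary 3SAT formula. Each of these edges carries $\Theta(\log n)$ bits of the formula, which lets $\eps$ be almost as large as $\log n$.

The lower bound of~\cite{KKM26} assumes Gap-ETH with advice. That assumption is contradicted by the $2^{o(N)}$-time algorithms for 3SAT announced in October 2026; see~\cite{MIT26}. We use the weaker assumption that 3SAT needs time $2^{N^{1-o(1)}}$ with advice, which is consistent with those algorithms.

\section{Preliminaries}

A hypergraph $\cH$ on $V$ is a family of nonempty subsets of $V$, and $n=|V|$. It has \emph{rank $q$} if all its hyperedges have size at most $q$. We treat $q\ge2$ as a constant, so $O(\cdot)$ may hide factors depending on $q$, and we write $r=\binom q2$. For $B\subseteq V$, let $\cH-B$ consist of the hyperedges disjoint from $B$. Thus $\cH,\cH'$ are node neighbors exactly when $\cH-\{v\}=\cH'-\{v\}$ for some $v$.

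A \emph{matching} $M$ is a set of pairwise disjoint hyperedges, and $V(M)$ is their union. For weights $x\in\mathbb R_{\ge0}^{\cH}$, let $|x|=\sum_e x_e$. The \emph{load} of a vertex $v$ is $\sum_{e\ni v}x_e$, and the \emph{codegree} of two distinct vertices $u,v$ is $\sum_{e\supseteq\{u,v\}}x_e$. We call $x$ a \emph{fractional matching} if all loads are at most $1$.

We use two known results.

\begin{theorem}[Skew Bollob\'as Inequality \cite{Fra82,Kal84}]\label{thm:bol}
Let $(A_i,B_i)_{i=1}^m$ be pairs of sets with $|A_i|\le s$, $|B_i|\le t$, and $A_i\cap B_i=\emptyset$. If $A_i\cap B_j\ne\emptyset$ whenever $i<j$, then $m\le\binom{s+t}{t}$.
\end{theorem}

\begin{theorem}[Color Coding \cite{AYZ95}]\label{thm:cc}
Given $j$ and a rank-$q$ hypergraph with $n^{O(1)}$-bit integer weights, one can find a minimum-weight matching of size $j$, or report that there is none, in deterministic time $2^{O(j)}n^{O(1)}$.
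\end{theorem}

The latter is the standard dynamic program over sets of colors, run for every coloring in a $qj$-perfect hash family.

\subsection{Differential Privacy}

We need \emph{group privacy}, which follows by applying the definition $g$ times. If $\mathcal M$ is $(\eps,\delta)$-edge-DP and $G,G'$ differ in at most $g$ edges, then every event $O$ satisfies
\begin{equation}\label{eq:group}
\Pr[\mathcal M(G)\in O]\le e^{g\eps}\Pr[\mathcal M(G')\in O]+ge^{g\eps}\delta .
\end{equation}

\subsection{(Parameterized) Approximation Algorithms}

We use the conventions of~\cite{KKM26}. A scheme receives a public integer $k$, and we may assume $1\le k\le n$. For a maximization problem, it has \emph{ratio $\rho$} if the expected value of its solution is at least $\rho k$ whenever $\opt\ge k$. For a minimization problem, the expected value must be at most $\rho k$ whenever $\opt\le k$. Privacy and running time bounds must hold on all inputs. The decoder's running time is at least the length of the representation.

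\subsection{Problem Definitions}

In \emph{$q$-Set Packing} we seek a largest matching in a rank-$q$ hypergraph. In \emph{$q$-Hitting Set} we seek a smallest set of vertices that meets every hyperedge.

Fix a (hyper)graph $H$ on $q$ vertices, and let $\cH(G)$ consist of the vertex sets of the copies of $H$ in $G$. Then \emph{$H$-Packing} and \emph{$H$-Transversal} are the two problems above on $\cH(G)$. If $G,G'$ are node neighbors, then so are $\cH(G),\cH(G')$. It is therefore enough to give node-DP schemes for $q$-Set Packing and $q$-Hitting Set. The same reduction handles induced copies and finite families of patterns.

\subsection{The Satisfiability Hypothesis with Advice}

Say that a 3-CNF formula has \emph{size $N$} if it has at most $N$ variables and at most $N$ clauses. Our lower bounds use the non-uniform version of the Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH90,MIT26}.

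\begin{assumption}[SH with Advice]\label{as:sh}
For no constant $a<1$ can satisfiability of 3-CNF formulas of size $N$ be decided in time $2^{O(N^a)}$ with $2^{O(N^a)}$ bits of advice depending only on $N$.
\end{assumption}

\section{Algorithms}

\subsection{The Filter Representation}

Both of our encoders are instances of the following construction.

\begin{definition}[Filter Representation]
Fix a public finite set $\Omega$. Each input $\cH$ has a finite, totally ordered set of \emph{candidates}. A candidate $S$ has a \emph{footprint} $P(S)\subseteq\Omega$ and an integer \emph{merit} $f_\cH(S)$, and some candidate has an empty footprint.

The representation is a set $T\subseteq\Omega$. Its \emph{winner} $W(T)$ is the earliest candidate of maximum merit among those with $P(S)\subseteq T$, and $\scr(\cH,T)$ is the merit of the winner. The score is \emph{$(R,\Delta)$-bounded} if it always lies in $[0,R]$, and $|\scr(\cH,T)-\scr(\cH',T)|\le\Delta$ for all $T$ and all node neighbors $\cH,\cH'$.
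\end{definition}

For $p\in(0,1)$, let $\nu$ be the distribution that includes each element of $\Omega$ independently with probability $p$. The exponential mechanism with base measure $\nu$ is
\[
\mu_\cH(T)=\frac{\nu(T)\,p^{-\scr(\cH,T)}}{Z_\cH},\qquad Z_\cH=\E_{T\sim\nu}\big[p^{-\scr(\cH,T)}\big].
\]
Algorithm~\ref{alg:enc} samples from it by rejection, with a fixed number of attempts.

\begin{algorithm}[H]
\caption{Filter Encoder}\label{alg:enc}
\begin{algorithmic}[1]
\REQUIRE Input $\cH$, an $(R,\Delta)$-bounded score with $R\ge1$, density $p$.
\FOR{$\lceil p^{-R}\ln(2p^{-R})\rceil$ attempts}
\STATE Draw $T\sim\nu$. With probability $p^{R-\scr(\cH,T)}$, output $T$ and stop.
\ENDFOR
\RETURN a fresh sample from $\nu$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:filter}
Let $h(S)=|P(S)|-f_\cH(S)$.
\begin{enumerate}[(i),nosep]
\item Algorithm~\ref{alg:enc} is $\ln(3p^{-2\Delta})$-node-DP. Its output distribution is $(1-\zeta)\mu_\cH+\zeta\nu$ for some $\zeta\le p$.
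\item For any candidates $S$ and $S^*$, we have $\Pr_{T\sim\mu_\cH}[W(T)=S]\le p^{h(S)-h(S^*)}$.
\item Draw $T\sim\mu_\cH$ conditioned on $W(T)=S$. Suppose an algorithm makes $Q$ adaptive membership queries to $T$ and finds $F$ distinct elements of $T\setminus P(S)$. Then $\E[F]\le p\,\E[Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An accepted sample has distribution $\mu_\cH$. Each attempt accepts with probability at least $p^R$, so all attempts fail with probability $\zeta\le p^R/2$. Since $Z_\cH\le p^{-R}$ and scores are nonnegative, $\nu\le p^{-R}\mu_\cH$ pointwise. The output distribution therefore lies between $\frac12\mu_\cH$ and $\frac32\mu_\cH$. Passing to a neighbor changes the numerator and the denominator of $\mu_\cH(T)$ by a factor of at most $p^{-\Delta}$ each. Hence each output probability changes by a factor of at most $3p^{-2\Delta}$.

(ii) The event $W(T)=S$ implies $P(S)\subseteq T$ and $\scr(\cH,T)=f_\cH(S)$. Its probability is thus at most $p^{h(S)}/Z_\cH$. The sets $T\supseteq P(S^*)$ alone show that $Z_\cH\ge p^{h(S^*)}$.

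(iii) Let $\mathcal A=\{T:W(T)=S\}$. The score is constant on $\mathcal A$, so $T$ is distributed as $\nu$ conditioned on $\mathcal A$. Fix $\omega\notin P(S)$. Removing $\omega$ from a set in $\mathcal A$ keeps $S$ available and makes no new candidate available, so the set stays in $\mathcal A$. Consequently, given $T\setminus\{\omega\}$, the probability that $\omega\in T$ is either $p$ or $0$.

Now fix the algorithm's coins. The event that its $j$th query is its first query to $\omega$ is determined by $T\setminus\{\omega\}$. Given this event, the answer is positive with probability at most $p$. Summing over $j$ and over $\omega\notin P(S)$ proves the claim.
\end{proof}

\subsection{Set Packing and $H$-Packing}

Our main algorithmic result is the following.

\begin{theorem}\label{thm:pack}
For every $q\ge2$ there is $c>0$ such that, for all $\eps>0$, $q$-Set Packing has an $\eps$-node-DP scheme with ratio $1-O(e^{-c\eps})$. The encoder runs in time $2^{O(k(\eps+\log k))}n^{O(1)}$, and the decoder runs in time $n^{O(1)}$ independently of $\eps$. The same holds for $H$-Packing for every fixed $H$.
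\end{theorem}

In particular, when $k=\opt$, a budget of $\eps=O(\log(2k))$ yields an \emph{optimal} packing with probability $0.99$.

\subsubsection{The Encoder}

Number the nonempty subsets of $V$ of size at most $q$ publicly, and give the $i$th subset weight $2^i$. Distinct matchings have distinct total weights. Let $\first_j(\cH)$ be the lightest matching of size $j$ in $\cH$, when one exists. Define the \emph{depth} of a matching $M$ by
\[
\beta_\cH(M)=\min\{|B| : B\subseteq V,\ M=\first_{|M|}(\cH-B)\},
\]
with $\min\emptyset=\infty$. This is a deletion-only analogue of the score used by inverse sensitivity mechanisms~\cite{AD20}.

Let $\Omega=\binom V2$. The candidates are the matchings $M$ of finite depth with $|M|\le k$. The footprint $P(M)$ consists of the pairs contained in a member of $M$, so $|P(M)|\le rk$. The merit is
\[
f_\cH(M)=|M|+|P(M)|-\beta_\cH(M).
\]

\begin{lemma}\label{lem:packenc}
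This score is $((r+1)k,\ r+q+1)$-bounded and can be computed in time $(2k)^{O(k)}n^{O(1)}$. If $\opt(\cH)\ge k$ and $p\le1/4$, then $\E_{T\sim\mu_\cH}|W(T)|\ge(1-O(p))k$.
\end{lemma}

\begin{proof}
The empty matching has merit $0$, and no merit exceeds $R=(r+1)k$.

\textbf{Sensitivity:} Suppose $\cH-\{v\}=\cH'-\{v\}$. Let $M$ be the winner for $(\cH,T)$, and let $B$ attain its depth. If $v\notin V(M)$, then $M$ remains the lightest matching of its size in $\cH-(B\cup\{v\})=\cH'-(B\cup\{v\})$. So $f_{\cH'}(M)\ge f_\cH(M)-1$.

Otherwise $v\in e$ for some $e\in M$. Then $M\setminus\{e\}$ is the lightest matching of its size in $\cH-(B\cup e)=\cH'-(B\cup e)$, because adding $e$ to a lighter one would give a matching in $\cH-B$ lighter than $M$. Hence $f_{\cH'}(M\setminus\{e\})\ge f_\cH(M)-1-r-q$. In both cases the footprint remains inside $T$. Exchanging $\cH$ and $\cH'$ gives the other direction.

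\textbf{Running time:} Only candidates of depth at most $R$ can have nonnegative merit. For each $j\le k$, explore a search tree of height $R$ whose nodes are sets $B$, starting from $B=\emptyset$. At $B$, compute $\first_j(\cH-B)$ by Theorem~\ref{thm:cc}. If it exists, branch on which of its at most $qk$ vertices to add to $B$.

Suppose $B^*$ attains the depth of a size-$j$ candidate $M$, with $|B^*|\le R$. At a node $B\subseteq B^*$, the computed matching is either $M$ or lighter than $M$. In the second case it meets $B^*\setminus B$. So some node $B\subseteq B^*$ produces $M$. The search therefore lists every relevant candidate, and its depth is the smallest $|B|$ that produces it.

\textbf{Utility:} Fix $j\le k$ and $t\ge0$. List the candidates of size $j$ and depth $t$ as $M_1,\dots,M_m$ in increasing order of weight, and let $B_i$ attain the depth of $M_i$. Then $V(M_i)\cap B_i=\emptyset$. For $i<i'$, the set $V(M_i)$ meets $B_{i'}$, since $M_{i'}$ is lightest in $\cH-B_{i'}$. Theorem~\ref{thm:bol} gives $m\le\binom{qk+t}{t}$.

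We have $h(M)=\beta_\cH(M)-|M|$ and $h(\first_k(\cH))=-k$. By Lemma~\ref{lem:filter}(ii), each $M_i$ wins with probability at most $p^{t+k-j}$. Therefore
\[
\E\big[2^{k-|W(T)|}\big]\le\sum_{j=0}^k(2p)^{k-j}\sum_{t\ge0}\binom{qk+t}{t}p^t\le\frac{1}{(1-2p)(1-p)^{qk+1}}\le e^{O(pk)}.
\]
Jensen's inequality now gives $\E[k-|W(T)|]=O(pk)$.
\end{proof}

\subsubsection{Rounding When Codegrees Are Small}

Kahn~\cite{Kah96} showed that a fractional matching with small codegrees can be rounded almost without loss. We need an algorithmic version with polynomial dependence between the parameters, and include a proof by R\"odl's nibble method~\cite{Rod85}.\footnote{We describe the rounding with real arithmetic. It is performed by the decoder, so numerical precision has no bearing on privacy. The encoders use only probabilities that are powers of $1/2$.}

\begin{lemma}\label{lem:nibble}
Let $\alpha\in(0,1)$, and let $x$ be a fractional matching in a rank-$q$ hypergraph with all codegrees at most $\alpha^{q+4}$. In time $(n/\alpha)^{O(1)}$ one can find a random matching of expected size at least $(1-O(\alpha))|x|$.
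\end{lemma}

\begin{proof}
We first analyze one round, applied to a fractional matching $x$ with loads $\ell_v$ and codegrees at most $\sigma\le1$.

\textbf{Selecting hyperedges:} Independently mark each hyperedge $e$ with probability $1-e^{-\alpha x_e}$ and each vertex $v$ with probability $1-e^{-\alpha(1-\ell_v)}$. Select each marked hyperedge that meets no other marked hyperedge. The other hyperedges meeting $e$ have total weight at most $q-x_e$. So $e$ is selected with probability at least
\[
(1-e^{-\alpha x_e})e^{-\alpha(q-x_e)}\ge\alpha e^{-\alpha q}x_e .
\]

\textbf{Reweighting:} A vertex \emph{survives} if it is unmarked and lies in no marked hyperedge. A set survives if all its vertices do. The probability that $U$ survives is exactly
\[
\exp\Big(-\alpha|U|+\alpha\sum_e x_e(|e\cap U|-1)_+\Big),
\]
where $(y)_+=\max\{y,0\}$. Since $(j-1)_+\le\binom j2$, the sum is at most $\binom{|U|}2\sigma$. Thus a single vertex survives with probability exactly $e^{-\alpha}$, and for $|U|\le2q$,
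\begin{equation}\label{eq:survive}
e^{-\alpha|U|}\le\Pr[U\text{ survives}]\le(1+O(\sigma))e^{-\alpha|U|}.
\end{equation}
Let $x'_e=e^{\alpha(|e|-1)}x_e$ if $e$ survives, and $x'_e=0$ otherwise. Then $\E|x'|\ge e^{-\alpha}|x|$, and the codegrees of $x'$ are at most $e^{\alpha q}\sigma$.

\textbf{Restoring the loads:} Let $L_v$ be the load of $v$ under $x'$, which is zero unless $v$ survives. Write $\E_v$ for expectation conditioned on $v$ surviving. By~\eqref{eq:survive}, $\E_v[L_v]\ge\ell_v$, and any hyperedges $e,f\ni v$ (possibly equal) satisfy
\[
\E_v[x'_ex'_f]\le(1+O(\sigma))\,e^{\alpha(|e\cap f|-1)}x_ex_f .
\]
For a fixed $e\ni v$, the hyperedges $f\ni v$ with $|e\cap f|\ge2$ have total weight at most $q\sigma$. Summing over $e$ and $f$ gives $\E_v[L_v^2]\le\ell_v^2+O(\sigma\ell_v)$. Hence $\E_v[(L_v-\ell_v)^2]=O(\sigma\ell_v)$.

It follows that $\E[(L_v-1)_+]=O(\sqrt\sigma\,\ell_v)$. For $\ell_v\ge1/2$, use $(L_v-1)_+\le|L_v-\ell_v|$ and Cauchy--Schwarz. For $\ell_v<1/2$, use $(L_v-1)_+\le(L_v-\ell_v)^2$.

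Now go through the vertices, scaling down the weights at each overloaded vertex until its load is $1$. This removes total weight at most $\sum_v(L_v-1)_+$. As $\sum_v\ell_v\le q|x|$, the resulting fractional matching $x''$ satisfies
\[
\E|x''|\ge\big(e^{-\alpha}-O(\sqrt\sigma)\big)|x| .
\]
Its support consists of hyperedges that were in the support of $x$ and avoid all selected hyperedges.

\textbf{Iterating:} Perform $I=\lceil\alpha^{-1}\ln(1/\alpha)\rceil$ rounds, each on the output of the previous one. All selected hyperedges together form a matching. At the start of every round the codegrees are at most $\alpha^{q+4}e^{\alpha q(I-1)}\le\alpha^4$. So each round retains, in expectation, at least a $1-\kappa$ fraction of the weight, where $\kappa=\alpha+C\alpha^2$ for a constant $C$. We may assume $\kappa<1$, as otherwise the claim is vacuous. The expected number of selected hyperedges is at least
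\[
\alpha e^{-\alpha q}\sum_{i=0}^{I-1}(1-\kappa)^i|x|\ge e^{-\alpha q}\,\frac{1-\alpha}{1+C\alpha}\,|x|=(1-O(\alpha))|x|.\qedhere
\]
\end{proof}

\subsubsection{The Decoder}

The decoder keeps a set $Y\subseteq T$ of confirmed pairs. Call a hyperedge $e$ \emph{$Y$-compatible} if no pair in $Y$ has exactly one vertex in $e$. For $\theta\in(0,1)$, let $\LP(Y)$ be the following program, with a variable $x_e\ge0$ for each $Y$-compatible $e\in\cH$:
\[
\text{maximize }|x|\quad\text{subject to}\quad\sum_{e\ni v}x_e\le1\ \ (v\in V),\qquad\sum_{e\supseteq\omega}x_e\le\theta\ \ (\omega\in\Omega\setminus Y).
\]
If its value is $\Lambda$, an optimal dual solution $y,z\ge0$ satisfies
\begin{equation}\label{eq:dual}
\sum_v y_v+\theta\sum_{\omega\notin Y}z_\omega=\Lambda,\qquad\sum_{v\in e}y_v+\sum_{\omega\subseteq e,\ \omega\notin Y}z_\omega\ge1\quad\text{for all $Y$-compatible }e\in\cH.
\end{equation}

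\begin{algorithm}[H]
\caption{Decoder for $q$-Set Packing}\label{alg:dec}
\begin{algorithmic}[1]
\REQUIRE Hypergraph $\cH$, representation $T$, target size $k$, accuracy $\alpha$.
\STATE $\theta\gets\alpha^{q+4}$, \ $J\gets\lceil k/\theta^2\rceil$, \ $Y\gets\emptyset$.
\FOR{$i=1,\dots,J$}
\STATE $Y_i\gets Y$. Solve $\LP(Y_i)$, obtaining its value $\Lambda_i$, a solution $x^i$, and a dual solution $(y,z)$.
\IF{$\Lambda_i<k$}
\STATE Choose at most one pair, taking each $\omega\notin Y$ with probability $\theta z_\omega/k$.
\STATE If a pair was chosen and it belongs to $T$, add it to $Y$.
\ENDIF
\ENDFOR
\STATE Take $i$ maximizing $\Lambda_i$, and contract each connected component of the graph $(V,Y_i)$.
\RETURN the matching obtained by applying Lemma~\ref{lem:nibble} to $x^i$ in the contracted hypergraph.
\end{algorithmic}
\end{algorithm}

The sampling step is well defined, because~\eqref{eq:dual} gives $\theta\sum_\omega z_\omega\le\Lambda_i<k$.

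\begin{lemma}\label{lem:packdec}
Let $p=\theta^3$, and draw $T\sim\mu_\cH$ conditioned on $W(T)=M$. Then Algorithm~\ref{alg:dec} outputs a matching of expected size at least $|M|-O(\alpha k)$.
\end{lemma}

\begin{proof}
Let $\Lambda^*=\max_i\Lambda_i$, and let $F$ be the final size of $Y\setminus P(M)$. By Lemma~\ref{lem:filter}(iii), $\E[F]\le pJ\le2\theta k$.

A pair in $P(M)$ makes no member of $M$ incompatible, and any other pair meets at most two members of $M$. So in round $i$ at least $|M|-2F$ members of $M$ are $Y_i$-compatible. They are disjoint, and summing their dual constraints gives
\[
|M|-2F\le\sum_v y_v+\sum_{\omega\in P(M)\setminus Y_i}z_\omega\le\Lambda^*+\sum_{\omega\in P(M)\setminus Y_i}z_\omega .
\]
Let $\rho_i$ be the probability, given $T$ and the earlier rounds, that round $i$ chooses a pair in $P(M)$. We claim that
\begin{equation}\label{eq:progress}
\rho_i\ge\frac\theta k\big(|M|-2F-\Lambda^*\big).
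\end{equation}
If $\Lambda_i<k$, this follows from the preceding display. Otherwise the right side is at most zero.

Every chosen pair in $P(M)$ lies in $T$ and is a new element of $Y$. Hence $\sum_i\E[\rho_i]\le|P(M)|\le rk$. Taking expectations in~\eqref{eq:progress} and summing over $i$ yields
\[
\E[\Lambda^*]\ge|M|-2\E[F]-\frac{rk^2}{\theta J}\ge|M|-(4+r)\theta k .
\]

It remains to justify the rounding. A $Y_i$-compatible hyperedge is a union of components of $(V,Y_i)$. Contraction therefore preserves loads and disjointness, and does not increase the rank. If $u$ and $v$ lie in different components, then $\{u,v\}\notin Y_i$, so these components have codegree at most $\theta=\alpha^{q+4}$. Lemma~\ref{lem:nibble} thus returns a matching of expected size at least $(1-O(\alpha))\Lambda^*$. Since $\theta\le\alpha$ and $|M|\le k$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
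Let $\Delta=r+q+1$ and $c=1/(6\Delta(q+4))$. We may assume that $\eps$ exceeds a constant depending on $q$, since otherwise the claimed ratio is at most zero. Let $\alpha$ be the smallest power of $1/2$ with $\alpha\ge(3e^{-\eps})^c$, and put $p=\alpha^{3(q+4)}$. Then $\alpha=O(e^{-c\eps})$ and $p\le1/4$. The encoder is Algorithm~\ref{alg:enc}. It evaluates the score $2^{O(\eps k)}$ times, so Lemma~\ref{lem:packenc} gives its running time.

\textbf{Privacy:} We have $3p^{-2\Delta}\le e^{\eps}$, so Lemmas~\ref{lem:filter}(i) and~\ref{lem:packenc} apply.

\textbf{Utility:} If $p\ge n^{-4}$, the decoder runs Algorithm~\ref{alg:dec}, which takes time $n^{O(1)}$. If $p<n^{-4}$, it outputs those components of the graph $(V,T)$ that are hyperedges. In the latter case, apply Lemma~\ref{lem:filter}(iii) to the algorithm that queries all pairs. Given $W(T)=M$, we get $T=P(M)$ except with probability $n^2p\le\sqrt p\le\alpha$, and then the output contains $M$.

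In both cases the expected output size under $\mu_\cH$ is at least $\E|W(T)|-O(\alpha k)$. By Lemma~\ref{lem:packenc}, this is $(1-O(\alpha))k$ when $\opt\ge k$. By Lemma~\ref{lem:filter}(i), replacing $\mu_\cH$ with the encoder's distribution costs a further factor of at worst $1-p$.
\end{proof}

\subsection{Hitting Set and $H$-Transversal}

One edge of $G$ may lie in many copies of $H$, so an edge-DP scheme for Hitting Set does not give one for $H$-Transversal. The filter representation provides the node privacy that is needed.

\begin{theorem}\label{thm:hit}
For all $q\ge2$ and $\eps>0$, $q$-Hitting Set has an $\eps$-node-DP scheme with ratio $1+O(1/\eps)$. The encoder runs in time $2^{O((1+\eps)k)}n^{O(1)}$, and the decoder runs in time $n^{O(1)}$ independently of $\eps$. The same holds for $H$-Transversal for every fixed $H$.
\end{theorem}

\begin{proof}
Let $\tau=\opt(\cH)$. The vertices of a maximal matching form a hitting set of size at most $q\tau$. We call this the \emph{baseline}. It proves the theorem for bounded $\eps$, so assume that $\eps$ is large. Let $p$ be the smallest power of $1/2$ with $3p^{-2(q+1)}\le e^\eps$. Then $p\le1/(4q)$ and $\ln(1/p)=\Theta(\eps)$.

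The encoder is Algorithm~\ref{alg:enc} with $\Omega=V$. One candidate, $\bot$, has empty footprint and merit $0$. The others are the pairs $(A,X)$ of disjoint sets whose union is an inclusion-minimal hitting set, with
\[
P(A,X)=A,\qquad f_\cH(A,X)=3k-|A|-(q+1)|X| .
\]
The score lies in $[0,3k]$. Branching on an unhit hyperedge shows that there are at most $q^s$ minimal hitting sets of size at most $s$, and lists them. Only $s\le3k$ matters for the score, which gives the running time.

The decoder starts with the empty set. While some hyperedge $e$ is unhit, it queries the vertices of $e$. It adds $e\cap T$ if this set is nonempty, and all of $e$ otherwise. Finally, it returns the smaller of the resulting set and the baseline.

\textbf{Privacy:} Suppose $\cH-\{v\}=\cH'-\{v\}$, and let $(A,X)$ be a candidate for $\cH$. The set $A\cup X\cup\{v\}$ contains a minimal hitting set $S'$ of $\cH'$. The candidate $(S'\cap A,\,S'\setminus A)$ has footprint inside $A$ and merit at least $f_\cH(A,X)-(q+1)$. Since $\bot$ is a candidate for every input, the score is $(3k,q+1)$-bounded, and Lemma~\ref{lem:filter}(i) applies.

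\textbf{Utility:} Assume $\tau\le k$ and let $T\sim\mu_\cH$. Define $D=|A|+q|X|-\tau\ge0$ if the winner is $(A,X)$, and $D=0$ if it is $\bot$. Apply Lemma~\ref{lem:filter}(ii), comparing with $(A^*,\emptyset)$ for an optimal hitting set $A^*$. It shows that $\bot$ wins with probability at most $p^{3k-2\tau}\le p$. It also shows that a candidate with $|A|+|X|=s$ wins with probability at most
\[
p^{2|A|+(q+1)|X|-2\tau}=p^{s-\tau+D}.
\]
There are at most $(2q)^s$ such candidates, so
\[
\E[p^{-D}]\le1+\sum_{s\ge\tau}(2q)^sp^{s-\tau}\le3(2q)^k .
\]
By Jensen's inequality, $\E[D]\le\ln(3(2q)^k)/\ln(1/p)=O(k/\eps)$.

Condition on the winner being $(A,X)$, and let $F$ count the elements of $T\setminus A$ that the decoder finds. An iteration with $e\cap T\ne\emptyset$ adds only vertices of $A$ and vertices counted by $F$, at least one of them new. An iteration with $e\cap T=\emptyset$ adds at most $q$ vertices, including a new vertex of $X$. So there are at most $|A|+F+|X|$ iterations, and the output has size at most $|A|+F+q|X|$. Lemma~\ref{lem:filter}(iii) gives $\E[F]\le pq(|A|+|X|+\E[F])$, and hence $\E[F]\le2pq(|A|+|X|)$. The conditional expected size is therefore at most $(1+2pq)(\tau+D)$.

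With probability at most $2p$, either the rejection sampling fails or $\bot$ wins. The output then has size at most $qk$, by the baseline. Altogether, its expected size is at most
\[
(1+2pq)(k+\E[D])+2pqk=(1+O(1/\eps))k.\qedhere
\]
\end{proof}

\section{Representation-Independent (Computational) Lower Bounds}

The bounds in this section place no restriction on the representation or on the encoder's running time. The scheme is always given $k=\opt(G)$.

\begin{theorem}\label{thm:lb}
Assume SH with Advice, and fix $\gamma\in(0,1)$. Let $\eps=\eps(n)\le(\log n)^{1-\gamma}$ and $\delta=\delta(n)\le n^{-\gamma}$. No $(\eps,\delta)$-edge-DP scheme achieves either of the following with probability at least $1/2$ on all sufficiently large graphs.
\begin{enumerate}[(a),nosep]
\item Additive error at most $k^{1-\gamma}$, for any one of Vertex Cover, Independent Set, Triangle Packing, and Triangle-Transversal.
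\item An optimal solution to Triangle-Transversal, under the promise that $k\le(\log n)^{1+\gamma}$.
\end{enumerate}
\end{theorem}

Part (a) excludes exact schemes for every constant $\eps$. The theorem also shows that the dependence on $\eps$ in Theorems~\ref{thm:pack} and~\ref{thm:hit} is nearly optimal.

\begin{corollary}\label{cor:tight}
Assume SH with Advice, and fix $\gamma>0$. Consider a family of $\eps$-edge-DP schemes, one for each sufficiently large $\eps$, with a common decoding algorithm that runs in time $2^{O(\eps)}n^{O(1)}$. Such a family cannot have ratio $1-e^{-\eps^{1+\gamma}}$ for Triangle Packing, or ratio $1+\eps^{-1-\gamma}$ for Triangle-Transversal.
\end{corollary}

\subsection{From Privacy to Advice String}

Fix $a\in(1/2,1)$ and let $b=\lceil N^a\rceil$. A formula $\phi$ of size $N$ can be described by $O(N\log N)$ bits. Pad the description and divide it into blocks,
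\[
\langle\phi\rangle=(\sigma_1,\dots,\sigma_t),\qquad\sigma_i\in\{0,1\}^b,\qquad t=O(N^{1-a}\log N).
\]
From now on, $\Pi$ is one of the four problems in Theorem~\ref{thm:lb}.

\begin{definition}[Local Embedding]
A \emph{local embedding} for $\Pi$ provides, for each large $N$, a graph $G_0$ on $n_0$ vertices with $2^b\le n_0\le2^{O(b)}$, an integer $k_0\ge1$, and a graph $G_\phi$ for each formula $\phi$ of size $N$. All of these are computable in time $2^{O(b)}$, and they satisfy the following.
\begin{itemize}[nosep]
\item (Locality) $G_\phi$ is obtained by adding at most $2t$ edges to $G_0$.
\item (Completeness) If $\phi$ is satisfiable, then $\opt(G_\phi)=k_0$.
\item (Soundness) If $\phi$ is unsatisfiable, then $\opt(G_\phi)$ is strictly worse than $k_0$.
\end{itemize}
\end{definition}

To handle additive error, we use $L$ disjoint instances. All but one of them are placed in the advice, so we pay for group privacy on only one.

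\begin{lemma}[Main Lemma]\label{lem:advice}
Suppose that $\Pi$ has a local embedding, and let $1\le L\le2^{O(b)}$, $\eps t=o(b)$, and $\delta\le2^{-\Omega(b)}$. Suppose that an $(\eps,\delta)$-edge-DP scheme, given $k=Lk_0$, has additive error at most $L/2$ with probability at least $1/2$ on every disjoint union $G_{\phi_1}\sqcup\dots\sqcup G_{\phi_L}$ with all $\phi_i$ satisfiable. Then satisfiability of formulas of size $N$ can be decided with time and advice $2^{O(b)}$.
\end{lemma}

\begin{proof}
A \emph{hint} consists of an index $i\le L$, formulas $(\phi_j)_{j\ne i}$, a representation $C$, and coins for the decoder. Its length is $2^{O(b)}$. To test a formula $\phi$ with a hint, set $\phi_i=\phi$ and run the decoder on the disjoint union with representation $C$. The hint \emph{accepts} $\phi$ if the output, restricted to the $i$th part, is a feasible solution of value $k_0$. A test takes time $2^{O(b)}$. By soundness, no hint accepts an unsatisfiable formula.

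We claim that, for every nonempty set $\Phi$ of satisfiable formulas, some hint accepts at least a fraction $\xi=e^{-2t\eps}/8$ of $\Phi$.

Draw $\phi_1,\dots,\phi_L$ independently and uniformly from $\Phi$, and run the scheme on the union. A solution of the union restricts to a solution of each part, and its error is the sum of the errors on the parts. So with probability at least $1/2$, at least half of the parts are solved optimally. By averaging, we can fix $i$ and $(\phi_j)_{j\ne i}$ so that part $i$ is solved optimally with probability at least $1/4$, over $\phi_i$ and the coins of the scheme.

Now give the encoder the union with $G_0$ in part $i$, while the decoder still receives $G_{\phi_i}$ there. This changes at most $2t$ edges of the encoder's input. For large $N$ we have $2te^{2t\eps}\delta\le1/8$. Apply~\eqref{eq:group} for each $\phi_i$ and each choice of the decoder's coins, and average. The success probability remains at least $e^{-2t\eps}(1/4-1/8)=\xi$. The representation is now independent of $\phi_i$, so fixing it and the decoder's coins proves the claim.

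Apply the claim repeatedly, each time to the satisfiable formulas that no earlier hint accepts. There are at most $2^{tb}$ formulas, so $\lceil tb/\xi\rceil=2^{o(b)}$ hints cover all the satisfiable ones. These hints form the advice, and the algorithm tests its input with each of them.
\end{proof}

\subsection{Constructing Local Embeddings}

The constructions combine textbook gadgets~\cite{GJ79} with two familiar devices. One is a universal instance, as in hardness with preprocessing~\cite{FJ12}. The other is the unary encoding of blocks of bits, as in parameterized reductions~\cite{ADF95}.

\begin{lemma}\label{lem:embed}
Each of the four problems has a local embedding. For Triangle-Transversal, there is one with $k_0\le N(\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
Using sorting, a multitape Turing machine can check an assignment against $\langle\phi\rangle$ in time $N(\log N)^{O(1)}$. A computation of length $s$ has circuits of size $O(s\log s)$~\cite{PF79}. Introducing a variable for each gate, we obtain a 3-CNF formula $U(z,w)$ of size $N(\log N)^{O(1)}$ such that $U(\langle\phi\rangle,\cdot)$ is satisfiable if and only if $\phi$ is. Here $z$ consists of $t$ blocks of $b$ variables. For $i\le t$ and $\sigma\in\{0,1\}^b$, let $K_{i,\sigma}$ be the set of $b$ literals stating that the $i$th block of $z$ equals $\sigma$.

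Let $\Psi$ be $U$ together with new variables $u_{i,\sigma}$ and the clauses $\neg u_{i,\sigma}\vee\lambda$ for all $\lambda\in K_{i,\sigma}$. It has at least $2^b$ variables and has size $2^{O(b)}$. Moreover,
\begin{equation}\label{eq:psi}
\phi\text{ is satisfiable}\iff\Psi\wedge u_{1,\sigma_1}\wedge\dots\wedge u_{t,\sigma_t}\text{ is satisfiable}.
\end{equation}

\textbf{Vertex Cover and Independent Set:} For a CNF formula $\Theta$, let $\Gamma(\Theta)$ be the usual graph. It has an edge between the two literal vertices of each variable. For each clause it has a clique with one vertex per literal, and this vertex is joined to the corresponding literal vertex. Let $k(\Theta)$ be the number of variables plus the sum, over all clauses, of the clause length minus one.

A vertex cover contains at least one vertex of each variable edge and all but at most one vertex of each clique. So it has size at least $k(\Theta)$. If equality holds, its literal vertices form a satisfying assignment. Conversely, the true literals of any satisfying assignment extend to a cover of size $k(\Theta)$.

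Let $G_0$ be $\Gamma(\Psi)$ with $t$ additional isolated vertices $s_1,\dots,s_t$, and let $k_0=k(\Psi)$. To form $G_\phi$, join each $s_i$ to the literal vertex $u_{i,\sigma_i}$. A cover of size $k_0$ cannot contain any $s_i$, so it contains every $u_{i,\sigma_i}$. Completeness and soundness follow from~\eqref{eq:psi}. For Independent Set, use the same graphs with the threshold $n_0-k(\Psi)$.

\textbf{Triangle Packing:} Let $m$ be the number of clauses of $\Psi$ plus two. For each variable, take a cycle of length $2m$, and complete each of its edges to a triangle with a new vertex, called a \emph{tip}. Label the tips alternately with the two literals of the variable. For each clause, take a new edge and join both its ends to one tip for each literal of the clause. Use different tips for different clauses; every literal then has a spare tip. Adding $t$ isolated edges gives $G_0$.

To form $G_\phi$, join both ends of the $i$th isolated edge to a spare tip labeled $u_{i,\sigma_i}$. This adds $2t$ edges and creates the gadgets for the $t$ unit clauses in~\eqref{eq:psi}.

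Every triangle consists of a tip and either a cycle edge or a clause edge. So a packing has at most $m$ triangles per variable and at most one per clause, including the unit clauses. Let $k_0$ be the sum of these bounds. Taking $m$ triangles on a cycle means taking every other edge, which uses exactly the tips of one literal. Regard that literal as false. A clause can then receive a triangle exactly when it contains a true literal. Thus a packing of size $k_0$ exists if and only if the formula in~\eqref{eq:psi} is satisfiable.

\textbf{Triangle-Transversal:} Here we start from the smaller graph $\Gamma(U)$ and let $k_0=k(U)\le N(\log N)^{O(1)}$. Complete each edge to a triangle with a new tip. For every $i$ and $\sigma$, add two \emph{selector} vertices $s_{i,\sigma},s'_{i,\sigma}$, and join both to all the literal vertices in $K_{i,\sigma}$. This is $G_0$. Each $K_{i,\sigma}$ is an independent set, so no selector lies in a triangle of $G_0$.

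To form $G_\phi$, add the $t$ edges $s_{i,\sigma_i}s'_{i,\sigma_i}$. The new triangles are the sets $\{s_{i,\sigma_i},s'_{i,\sigma_i},\lambda\}$ with $\lambda\in K_{i,\sigma_i}$. Every other triangle contains an edge of $\Gamma(U)$.

If $\phi$ is satisfiable, some vertex cover of $\Gamma(U)$ of size $k_0$ contains all the sets $K_{i,\sigma_i}$, and it meets every triangle. Conversely, let $S$ be a transversal with $|S|\le k_0$. Dropping its selectors and replacing each tip by an end of the tip's edge gives a vertex cover of $\Gamma(U)$. This cover has size at least $k_0$. Hence both sets have size exactly $k_0$, and $S$ contains no selector. So $S$, and therefore the cover, contains every $K_{i,\sigma_i}$. The cover then gives a satisfying assignment of $U$ with $z=\langle\phi\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Choose $a<1$ with $a(1+\gamma)>1$, and take the embedding from Lemma~\ref{lem:embed}. Use $L=\lceil(2k_0)^{1/\gamma}\rceil$ for (a) and $L=1$ for (b). In either case $n=Ln_0$ satisfies $b\le\log n\le O(b)$. So $\delta\le2^{-\gamma b}$, and since $1-a\gamma<a$,
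\[
\eps t=O\big(N^{a(1-\gamma)}\cdot N^{1-a}\log N\big)=O(N^{1-a\gamma}\log N)=o(b).
\]
In (a), the allowed error is $(Lk_0)^{1-\gamma}\le L/2$. In (b), the error is zero, and the promise holds for large $N$ because $k_0\le N(\log N)^{O(1)}\le b^{1+\gamma}\le(\log n)^{1+\gamma}$. In both cases, Lemma~\ref{lem:advice} contradicts Assumption~\ref{as:sh}.
\end{proof}

When $\eps$ is constant, $\eps t=o(b)$ holds for every $a>1/2$. Part (a) then needs only that 3SAT is hard for time and advice $2^{O(N^a)}$ for \emph{some} $a>1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The additive error is a nonnegative integer. If its expectation is at most $1/2$, the solution is optimal with probability at least $1/2$. Choose $\gamma'\in(0,1)$ so small that $(1-\gamma')(1+\gamma)>1+\gamma'$. On $n$-vertex graphs, run the scheme with $\eps=\lfloor(\log n)^{1-\gamma'}\rfloor$. The decoder then takes polynomial time, and $\eps^{1+\gamma}=\omega((\log n)^{1+\gamma'})$.

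For Triangle Packing, the expected error is at most $ne^{-\eps^{1+\gamma}}=o(1)$. For Triangle-Transversal with $k\le(\log n)^{1+\gamma'}$, it is at most $k\eps^{-1-\gamma}=o(1)$. These contradict parts (a) and (b) of Theorem~\ref{thm:lb}, respectively, applied with $\gamma'$.
\end{proof}

\section{Conclusion and Open Questions}

A constant privacy budget suffices to pack or hit copies of a fixed subgraph almost optimally, even under node privacy. Under SH with Advice, it does not suffice to do so exactly, and our tradeoffs for triangles are optimal up to replacing $\eps$ by $\eps^{1+\gamma}$. Several questions remain.

\begin{enumerate}[nosep]
\item \textbf{A Constant Gap at Fixed $\eps$.} Corollary~\ref{cor:tight} limits how the decoder's running time grows with $\eps$. For one fixed $\eps$ and an arbitrary polynomial-time decoder, we rule out additive error $k^{1-\gamma}$ but not $o(k)$. Is error $\Omega(k)$ necessary?
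\item \textbf{Unbounded Obstructions.} Lemma~\ref{lem:filter} is not specific to hypergraphs of bounded rank. Which other FPT problems, such as deletion to bounded treewidth, can be decoded from $O(k)$ queries to a filter?
\item \textbf{Local Decoders.} Our decoders read the whole input, as the model allows, so we do not obtain joint differential privacy. What ratios are possible if each vertex must decode from its own neighborhood?
\end{enumerate}

\end{document}
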